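\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\obops}{\mathcal L_{\mathrm{ob}}}
\newcommand{\centre}{\mathcal Z}
\newcommand{\alg}{\mathcal A}
\newcommand{\cont}{\mathfrak c}

\begin{document}

\title[Domination by strictly singular operators]{Domination by strictly singular, strictly cosingular, and inessential operators on Banach lattices}
\author{Claude}
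\date{Autonomous unpublished manuscript}

\begin{abstract}
For operators $0\leq R\leq T$ between Banach lattices, we show that $R$ is strictly singular whenever $T$ is, provided only that the codomain has an order continuous norm. It follows that, on an arbitrary Banach lattice, $R^2$ is strictly singular whenever $T$ is. The exponent $2$ is optimal, and replaces the exponent $4$ of Flores, Hern\'andez, and Tradacete.\\
We also solve the power problem for two other classical perturbation ideals of Fredholm theory. When $T$ is strictly cosingular, then so is $R^3$, but $R^2$ need not be. When $T$ is inessential, it can happen that no power of $R$ is inessential.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:introduction}

\noindent Let $\mathcal I$ be an operator ideal, and let $0\leq R\leq T$ be operators from a Banach lattice $E$ into a Banach lattice $F$, where $T\in\mathcal I$. The \emph{domination problem} for $\mathcal I$ has two parts:
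\begin{enumerate}
\item find conditions on $E$ and $F$ which ensure that $R\in\mathcal I$;
\item find the least $k$, if there is one, such that $R^k\in\mathcal I$ whenever $E=F$, without any condition on $E$.
\end{enumerate}
The second part is known as the \emph{power problem}. For the compact operators, it suffices in the first part that $E^\ast$ and $F$ have order continuous norms \cite{DF}, and the exponent in the second is $3$ \cite{AB80}. For the weakly compact operators and for the Dunford--Pettis operators, order continuity of the norm of $F$ suffices, and the exponent is $2$; see \cite[Chapter~5]{AB06} and \cite{KS}.

The strictly singular operators have been more resistant. Building on \cite{FH01,FH02}, Flores, Hern\'andez, and Tradacete proved in \cite{FHT08} that $R$ is strictly singular when $F$ has an order continuous norm and $E$ has the subsequence splitting property. For $E=F$, they showed that $R^4$ is always strictly singular, and that $R^2$ is when the norm is order continuous. As far as we know, these are the best results to date; see also the survey \cite{FHT11}. They leave two questions open. Is $R$ itself strictly singular on every Banach lattice with an order continuous norm? Can the exponent $4$ be lowered?

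The present paper answers both. No condition on $E$ is needed when $F$ has an order continuous norm, and the least exponent is $2$. We also solve the power problem for the strictly cosingular and the inessential operators. Domination for these two ideals has been studied under additional hypotheses (see \cite{FHT11,Spinu}), but we are not aware of an earlier solution of either power problem. The three ideals turn out to behave differently. For the strictly cosingular operators the least exponent is $3$, and for the inessential operators there is none.

One step of our proof is phrased in terms of the comparison of uniform and strong convergence of operators by Deng and de Jeu in \cite{DdJ}. Their absolute strong operator topology inherits the Lebesgue property from the codomain, and on orthomorphisms it is determined by the values at the test vectors. With one test vector, these two facts are used in an approximation of $R$ by sums of operators $MTN$, with $M$ and $N$ orthomorphisms, that is uniform on a weakly compact set. Approximations of this type go back to de Pagter \cite{dP} and to Kalton and Saab \cite{KS}. As in \cite{FH02,FHT08}, the Kadec--Pe{\l}czy\'nski dichotomy then leaves the case where $R$ maps a basic sequence to an almost disjoint one. This is the case for which subsequence splitting was used. The new observation is that such a basic sequence is unconditional, so that an average over signs controls every disjoint sequence that lies below it.

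\smallskip
The sections have the following contents.
\smallskip

Section~\ref{sec:preliminaries} fixes the terminology and states the known results that we use throughout.

In Section~\ref{sec:approximation}, we pass from strong to uniform approximation of a dominated operator with values in an AL-space.

Section~\ref{sec:order_continuous} contains the main result, Theorem~\ref{res:main}. When $F$ has an order continuous norm and $R$ is bounded below on a subspace $X$, then $T$ is bounded below on a copy of a subspace of $X$. Among the $\sigma$-Dedekind complete codomains, the hypothesis on $F$ is also necessary.

The power problems for the strictly singular and the strictly cosingular operators are solved in Sections~\ref{sec:singular} and~\ref{sec:cosingular}, respectively; see Theorems~\ref{res:square} and~\ref{res:cube}. The second result is not the formal dual of the first, as its exponent already shows.

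In Section~\ref{sec:inessential}, we construct an inessential operator that dominates a positive operator without an inessential power; see Theorem~\ref{res:inessential}.

\section{Preliminaries}\label{sec:preliminaries}

\noindent Our Banach spaces are real, and operators are linear and bounded. By a \emph{subspace} we mean a closed infinite dimensional subspace. We refer to \cite{AB06} for Banach lattices, and to \cite{LT} for such standard tools as Rosenthal's $\ell_1$-theorem and the principle of small perturbations.

An operator \emph{fixes} a subspace $X$ when it is bounded below on $X$. It \emph{fixes a copy of $Z$} when it fixes a subspace that is isomorphic to $Z$. When $ST$ fixes $X$, then $T$ fixes $X$ and $S$ fixes $T(X)$. An operator $T\colon X\to Y$ is
\begin{enumerate}
\item \emph{strictly singular} when it fixes no subspace;
\item \emph{strictly cosingular} when there is no operator $Q$ from $Y$ into an infinite dimensional Banach space such that $QT$ is surjective;
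\item \emph{inessential} when $I-AT$ is Fredholm for every operator $A\colon Y\to X$.
\end{enumerate}
These are closed operator ideals, and the third contains the other two; see \cite{Pietsch}. When $T^\ast$ is strictly singular, then $T$ is strictly cosingular.

Let $g$ be a positive functional on a Banach lattice $E$. The completion of the quotient of $E$ by the kernel of the seminorm $x\mapsto g(\abs{x})$ is an AL-space $L_g$. The canonical map $q_g\colon E\to L_g$ is a lattice homomorphism with dense range. An AL-space is weakly sequentially complete, so each of its subspaces is reflexive or contains a copy of $\ell_1$. The solid hull of a relatively weakly compact subset of an AL-space is again relatively weakly compact.

A sequence $(y_n)$ in a Banach lattice is \emph{almost disjoint} when there is a disjoint sequence $(y_n')$ with $\norm{y_n-y_n'}\to0$. When its norms are bounded and bounded away from zero, it then has an unconditional basic subsequence. We use the Kadec--Pe{\l}czy\'nski method in the following form; see \cite[Vol.~II, Sections~1.b and~1.c]{LT} or \cite[Theorems~3.2 and~4.6]{DOT}.

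\begin{proposition}\label{res:KP}
Let $F$ be a Banach lattice with an order continuous norm, and let $B_w$ be the band that is generated by some $w\in F^+$. There is a lattice homomorphism $j$ from $F$ into an AL-space such that every bounded sequence $(y_n)$ in $B_w$ with $\norm{jy_n}\to0$ has an almost disjoint subsequence.
\end{proposition}

Every separable subspace of such an $F$ lies in some $B_w$. Hence it embeds into an AL-space or contains an unconditional basic sequence. By James's theorem on unconditional bases, \emph{every subspace of $F$ therefore contains a reflexive subspace, a copy of $c_0$, or a copy of $\ell_1$}.

We write $\centre(E)$ for the centre of a Banach lattice $E$. Its elements are orthomorphisms, so that
\begin{equation}\label{eq:orthomorphism}
\abs{N}x=\abs{Nx}\qquad(N\in\centre(E),\ x\in E^+).
\end{equation}
Suppose that the ideal $I_u$ generated by $u\in E^+$ is dense in $E$, and that $0\leq x\leq u$. Then there is an $N\in\centre(E)$ with $0\leq N\leq I$ and $Nu=x$. Indeed, identify $I_u$ with a $C(K)$-space, and extend the multiplication by $x$ by continuity.

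Let $L$ and $\Lambda$ be AL-spaces, let $S\colon L\to\Lambda$ be positive, and let $\obops(L,\Lambda)$ denote the vector lattice of order bounded operators. A \emph{component} of $S$ is a $C\in\obops(L,\Lambda)$ with $C\wedge(S-C)=0$. It is \emph{simple} when it is a finite sum of mutually disjoint operators $QSP$, where $P$ and $Q$ are band projections. De Pagter's theorem (see \cite{dP} or \cite[Section~2.1]{AB06}) implies the following. \emph{A set of components of $S$ that contains the simple ones, and that is closed under suprema of increasing nets and infima of decreasing nets, contains all components of $S$.}

\section{Strong and uniform approximation of dominated operators}\label{sec:approximation}

\noindent Let $L$ and $\Lambda$ be AL-spaces, and let $e$ be a positive weak order unit of $L$. The absolute strong operator topology on $\obops(L,\Lambda)$ that the norm of $\Lambda$ generates via $\{e\}$, in the sense of \cite[Section~3]{DdJ}, is given by the seminorm $S\mapsto\norm{\,\abs{S}e\,}$. By \cite[Proposition~4.2]{DdJ}, order convergent nets converge in this topology. For the monotone nets that we need, this is the fact that $S_\alpha\downarrow0$ implies $\norm{S_\alpha e}\to0$.

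It is noted in \cite[Remark~3.3]{DdJ} that such convergence is uniform on the order intervals of the ideal that $e$ generates. We need a little more.

\begin{lemma}\label{res:strong_to_uniform}
Let $L$, $\Lambda$, and $e$ be as above, and let $W$ be a relatively weakly compact subset of $L$. Suppose that $(S_\alpha)$ is a norm bounded net in $\obops(L,\Lambda)$ such that $\norm{\,\abs{S_\alpha}e\,}\to0$. Then $\sup_{z\in W}\norm{S_\alpha z}\to0$.
\end{lemma}

\begin{proof}
Represent $L$ as the $L_1$-space of a finite measure, with $e$ the constant function $1$. Then $W$ is uniformly integrable. Given $\delta>0$, there is thus a $\lambda>0$ such that every $z\in W$ can be written as $z_1+z_2$ with $\abs{z_1}\leq\lambda e$ and $\norm{z_2}\leq\delta$. Hence $\norm{S_\alpha z}\leq\lambda\norm{\,\abs{S_\alpha}e\,}+\delta\norm{S_\alpha}$.
\end{proof}

The next result is a variant of the approximation theorem in \cite{KS}.

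\begin{proposition}\label{res:approximation}
Let $E$ be a Banach lattice with a dense principal ideal $I_u$, where $u\in E^+$, let $\Lambda$ be an AL-space, and let $0\leq R\leq T\colon E\to\Lambda$. Take a relatively weakly compact subset $W$ of $E$ and an $\varepsilon>0$. Then there are $M_1,\dotsc,M_k\in\centre(\Lambda)$ and $N_1,\dotsc,N_k\in\centre(E)$ such that
\[
\Norm{Rx-\sum_{i=1}^kM_iTN_ix}\leq\varepsilon\qquad(x\in W).
\]
\end{proposition}

\begin{proof}
Let $g$ be the positive functional with $g(x)=\norm{Tx}$ for $x\in E^+$. Set $L\coloneqq L_g$, $q\coloneqq q_g$, and $e\coloneqq qu$. Then $e$ is a weak order unit of $L$, and $q(W)$ is relatively weakly compact. Since $\norm{Rx}$ and $\norm{Tx}$ are at most $\norm{qx}$, there are operators $0\leq\widehat R\leq\widehat T\colon L\to\Lambda$ with $R=\widehat Rq$ and $T=\widehat Tq$. Likewise, each $N\in\centre(E)$ induces an $\widehat N\in\centre(L)$ with $\widehat Nq=qN$.

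Let $\mathcal D$ be the closure in $\obops(L,\Lambda)$, for the seminorm $S\mapsto\sup_{z\in q(W)}\norm{Sz}$, of the linear span of
\[
\{\,M\widehat T\widehat N: M\in\centre(\Lambda),\ N\in\centre(E)\,\}.
\]
We have to show that $\widehat R\in\mathcal D$.

Let $P$ be a band projection in $L$. Choose $x_n\in E$ with $qx_n\to Pe$. On replacing $x_n$ by $x_n^+\wedge u$, we may suppose that $0\leq x_n\leq u$. Take $N_n\in\centre(E)$ with $0\leq N_n\leq I$ and $N_nu=x_n$. By \eqref{eq:orthomorphism}, we have
\[
\norm{\,\abs{P-\widehat N_n}e\,}=\norm{Pe-qx_n}\to0.
\]
Lemma~\ref{res:strong_to_uniform} shows that $\widehat N_n\to P$ uniformly on $q(W)$. Hence $Q\widehat TP\in\mathcal D$ for every band projection $Q$ in $\Lambda$, so that $\mathcal D$ contains the simple components of $\widehat T$.

A monotone net in $[0,\widehat T]$ is norm bounded and converges to its order limit in the absolute strong operator topology. By Lemma~\ref{res:strong_to_uniform}, this limit is in $\mathcal D$ when the net is. De Pagter's theorem now yields that $\mathcal D$ contains all components of $\widehat T$. By Freudenthal's spectral theorem, $\widehat R$ is a $\widehat T$-uniform limit, and hence a norm limit, of linear combinations of such components. Thus $\widehat R\in\mathcal D$.
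\end{proof}

\section{Domination when the codomain has an order continuous norm}\label{sec:order_continuous}

\noindent In this section, we show how a subspace that is fixed by $R$ gives rise to one that is fixed by $T$. We first dispose of the copies of $\ell_1$. The arguments for this are standard.

\begin{lemma}\label{res:ell_one}
\leavevmode
\begin{enumerate}
\item An operator from a Banach space into an AL-space that is not weakly compact fixes a copy of $\ell_1$.
\item Let $E$ and $F$ be Banach lattices, where $F$ has an order continuous norm, and let $0\leq R\leq T\colon E\to F$. When $R$ fixes a copy of $\ell_1$, then so does $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(1), let $S$ be such an operator. By weak sequential completeness, there is a bounded sequence $(x_n)$ such that $(Sx_n)$ has no weakly Cauchy subsequence. By Rosenthal's theorem, we may suppose that $(Sx_n)$ is equivalent to the unit vector basis of $\ell_1$. Then so is $(x_n)$, and $S$ fixes its closed linear span.

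We turn to part~(2). Suppose that $R$ fixes $X\cong\ell_1$. We claim that there is a positive operator $\psi$ from $F$ into an AL-space such that $\psi R$ is not weakly compact. Take $j$ as in Proposition~\ref{res:KP} for a principal band that contains $R(X)$. When $j$ fixes $R(X)$, we can take $\psi=j$. Otherwise, there are $x_n\in X$ with $\norm{Rx_n}=1$ and a disjoint sequence $(y_n)$ with $\norm{Rx_n-y_n}\to0$. By the Schur property of $R(X)$, the sequence $(y_n)$ is not weakly null. After passing to a subsequence, we thus have a positive functional $g$ with $\inf_ng(\abs{y_n})>0$. The disjoint sequence $(q_gy_n)$ is then equivalent to the unit vector basis of $\ell_1$. Hence $(q_gRx_n)$ has no weakly convergent subsequence, and we can take $\psi=q_g$.

Since $\abs{\psi Rx}\leq\psi T\abs{x}$ for $x\in E$, the operator $\psi T$ is not weakly compact either. By part~(1), it fixes a copy of $\ell_1$, and then so does $T$.
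\end{proof}

The following result makes subsequence splitting unnecessary. The formula for $v_n$ in its proof is the usual disjointification from \cite[Lemma~4.35]{AB06}.

\begin{proposition}\label{res:disjoint}
Let $E$ and $F$ be Banach lattices, where $F$ has an order continuous norm, and let $0\leq R\leq T\colon E\to F$. Suppose that $R$ fixes a subspace $X$ that contains no copy of $\ell_1$, and that $(x_n)$ is a sequence in $X$ such that $(Rx_n)$ is normalised and almost disjoint. Then there is a disjoint sequence $(v_n)$ in $E^+$ such that $(v_n)$ and $(Tv_n)$ are basic sequences that are equivalent to one and the same subsequence of $(x_n)$.
\end{proposition}

\begin{proof}
The sequence $(x_n)$ is bounded. Take a disjoint sequence $(y_n)$ with $\norm{Rx_n-y_n}\to0$. Order bounded disjoint sequences in $F$ are norm null, so $\norm{\,\abs{y_n}\wedge w\,}\to0$ for every $w\in F^+$. By choosing a subsequence recursively and relabelling, we can therefore arrange that
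\[
\norm{Rx_n-y_n}\leq2^{-n}\quad\text{and}\quad\norm{\,\abs{y_n}\wedge Ts_n\,}\leq2^{-n},\quad\text{where }s_n\coloneqq4^n\sum_{i<n}\abs{x_i}.
\]
Set
\[
u\coloneqq\sum_{n=1}^\infty2^{-n}\abs{x_n},\qquad v_n\coloneqq\bigl(\abs{x_n}-s_n-2^{-n}u\bigr)^+,\qquad z_n\coloneqq\abs{y_n}\wedge Tv_n.
\]
For $m<n$, we have
\[
v_n\leq\bigl(\abs{x_n}-4^n\abs{x_m}\bigr)^+\quad\text{and}\quad v_m\leq\bigl(\abs{x_m}-4^{-n}\abs{x_n}\bigr)^+.
\]
Hence $(v_n)$ is disjoint. Clearly $(z_n)$ is disjoint as well.

From $\abs{x_n}\leq v_n+s_n+2^{-n}u$ and $\abs{Rx_n}\leq T\abs{x_n}$, we obtain
\[
\abs{y_n}\leq Tv_n+Ts_n+2^{-n}Tu+\abs{Rx_n-y_n}.
\]
Taking the infimum with $\abs{y_n}$ gives
\[
0\leq\abs{y_n}-z_n\leq\abs{y_n}\wedge Ts_n+2^{-n}Tu+\abs{Rx_n-y_n}.
\]
Thus $\sum_n\norm{\,\abs{y_n}-z_n\,}<\infty$, and $\norm{z_n}\to1$. After discarding finitely many terms, the principle of small perturbations shows that $(x_n)$, $(Rx_n)$, $(y_n)$, $(\abs{y_n})$, and $(z_n)$ are equivalent basic sequences.

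We now bound linear combinations of the $v_n$ from above. Let $(a_n)$ be a finitely supported sequence of scalars, and let $\EE$ denote the average over all choices of signs $\varepsilon_n=\pm1$. For each $m$, we have
\[
\abs{a_m}v_m\leq\abs{a_mx_m}=\Bigl\lvert\EE\,\varepsilon_m\sum_n\varepsilon_na_nx_n\Bigr\rvert\leq\EE\Bigl\lvert\sum_n\varepsilon_na_nx_n\Bigr\rvert.
\]
By disjointness, $\abs{\sum_na_nv_n}=\bigvee_m\abs{a_m}v_m$. Since $(x_n)$ is equivalent to the disjoint sequence $(z_n)$, there is consequently a $C>0$, independent of $(a_n)$, such that
\begin{equation}\label{eq:upper}
\Norm{\sum_na_nv_n}\leq\EE\Norm{\sum_n\varepsilon_na_nx_n}\leq C\Norm{\sum_na_nz_n}.
\end{equation}

The sequence $(v_n)$ is weakly null. If not, then some positive functional would be bounded away from zero on a subsequence. Being positive and disjoint, this subsequence would be equivalent to the unit vector basis of $\ell_1$. By \eqref{eq:upper}, the same would hold for the corresponding subsequences of $(z_n)$ and $(x_n)$, contrary to the assumption on $X$.

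Take $j$ as in Proposition~\ref{res:KP} for $w=Tu$. The $Tv_n$ lie in $B_w$. The map $v\mapsto\norm{jTv}$ on $E^+$ is the restriction of a positive functional, so $\norm{jTv_n}\to0$. Since $\norm{Tv_n}\geq\norm{z_n}\to1$, we may pass to a further subsequence and suppose that $(Tv_n)$ is an unconditional basic sequence. Using $Tv_n\geq z_n\geq0$ in the second step, we then have, for some $\delta>0$,
\begin{equation}\label{eq:lower}
\Norm{\sum_na_nTv_n}\geq\delta\Norm{\sum_n\abs{a_n}Tv_n}\geq\delta\Norm{\sum_n\abs{a_n}z_n}=\delta\Norm{\sum_na_nz_n}.
\end{equation}
Together with the boundedness of $T$, \eqref{eq:upper} and \eqref{eq:lower} show that $(v_n)$ and $(Tv_n)$ are both equivalent to $(z_n)$, and hence to $(x_n)$.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{res:main}
Let $E$ and $F$ be Banach lattices, where $F$ has an order continuous norm, and let $0\leq R\leq T\colon E\to F$. Suppose that $R$ fixes a subspace $X$. Then $T$ fixes a copy of a subspace of $X$.

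In particular, $R$ is strictly singular when $T$ is.
\end{theorem}

\begin{proof}
We may suppose that $X$ is separable and, by Lemma~\ref{res:ell_one}, that it contains no copy of $\ell_1$. Take a $u\in E^+$ such that $X$ lies in the closure of $I_u$, and replace $E$ by this closure. The ranges of $R$ and $T$ are then contained in the band that is generated by $w\coloneqq Tu$. Let $j$ be as in Proposition~\ref{res:KP}.

Suppose first that $jR$ fixes $X$. Then $X$ embeds into an AL-space, so it is reflexive. We apply Proposition~\ref{res:approximation} to $0\leq jR\leq jT$ and the unit ball of $X$. For $\varepsilon$ small enough, the resulting operator $\sum_iM_ijTN_i$ fixes $X$. A finite sum of strictly singular operators on $X$ is strictly singular, so some $M_ijTN_i$ fixes a subspace $X_0$ of $X$. Then $T$ fixes $N_i(X_0)$, which is isomorphic to $X_0$.

Suppose next that $jR$ does not fix $X$. Then there are $x_n\in X$ with $\norm{Rx_n}=1$ and $\norm{jRx_n}\to0$, and we may suppose that $(Rx_n)$ is almost disjoint. Proposition~\ref{res:disjoint} completes the proof.
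\end{proof}

\begin{remark}
Every subspace of $\ell_p$, where $1\leq p<\infty$, contains a copy of $\ell_p$. Under the hypotheses of Theorem~\ref{res:main}, $T$ therefore fixes a copy of $\ell_p$ whenever $R$ does.
\end{remark}

The following well-known example shows that some condition on $F$ is needed.

\begin{example}\label{exam:rank_one}
There are \emph{operators $0\leq R\leq T\colon\ell_1\to\ell_\infty$ such that $T$ has rank one and $R$ is bounded below}.

Let $(A_m)$ enumerate the finite subsets of $\NN$, and set $(Ra)_m\coloneqq\sum_{n\in A_m}a_n$ and $Ta\coloneqq(\sum_na_n)\one$. Then $0\leq R\leq T$, and $\norm{Ra}\geq\max(\norm{a^+},\norm{a^-})\geq\norm{a}/2$.
\end{example}

A $\sigma$-Dedekind complete Banach lattice whose norm is not order continuous contains a lattice copy of $\ell_\infty$; see \cite[Chapter~4]{AB06}. Theorem~\ref{res:main} and Example~\ref{exam:rank_one} therefore yield a characterisation.

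\begin{corollary}
For a $\sigma$-Dedekind complete Banach lattice $F$, the following are equivalent:
\begin{enumerate}
\item the norm of $F$ is order continuous;
\item whenever $E$ is a Banach lattice and $0\leq R\leq T\colon E\to F$ with $T$ strictly singular, $R$ is strictly singular.
\end{enumerate}
\end{corollary}

\section{The power problem for strictly singular operators}\label{sec:singular}

\noindent To apply Theorem~\ref{res:main} to arbitrary Banach lattices, we use a factorisation of Ghoussoub and Johnson \cite{GJ}. We recall its short proof in the case that we need.

\begin{lemma}\label{res:factorisation}
Let $0\leq R\leq T\colon E\to F$ be operators between Banach lattices, and suppose that $T$ fixes no copy of $c_0$. Then there are a Banach lattice $G$ with an order continuous norm, a lattice homomorphism $\varphi\colon E\to G$, and an operator $\widetilde R\colon G\to F$ such that $R=\widetilde R\varphi$.
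\end{lemma}

\begin{proof}
Set $p(x)\coloneqq\norm{T\abs{x}}$. Let $G$ be the completion of the quotient of $E$ by the kernel of this lattice seminorm, and let $\varphi$ be the canonical map. As $\norm{Rx}\leq p(x)$, the operator $\widetilde R$ exists.

Suppose that $0\leq x_n\uparrow\,\leq x$ in $E$. The series $\sum_n(x_{n+1}-x_n)$ is weakly unconditionally Cauchy. Since $T$ fixes no copy of $c_0$, the Bessaga--Pe{\l}czy\'nski theorem shows that $(Tx_n)$ converges. Hence $(x_n)$ is $p$-Cauchy. Every positive increasing order bounded sequence in $\varphi(E)$ is the image of such a sequence, so $\varphi(E)$ has the pre-Lebesgue property. This is equivalent to the order continuity of the norm of its completion; see \cite[Chapter~3]{AB03}.
\end{proof}

\begin{theorem}\label{res:square}
Let $0\leq R_i\leq T_i\colon E_i\to E_{i+1}$, for $i=1,2$, be operators between Banach lattices. Suppose that $T_1$ is strictly singular and that $T_2$ fixes no copy of $c_0$. Then $R_2R_1$ is strictly singular.

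In particular, when $0\leq R\leq T$ are operators on a Banach lattice and $T$ is strictly singular, then $R^2$ is strictly singular.
\end{theorem}

\begin{proof}
Write $R_2=\widetilde R_2\varphi$ as in Lemma~\ref{res:factorisation}. Then $0\leq\varphi R_1\leq\varphi T_1\colon E_1\to G$, and $\varphi T_1$ is strictly singular. By Theorem~\ref{res:main}, so is $\varphi R_1$, and hence so is $R_2R_1=\widetilde R_2\varphi R_1$.
\end{proof}

The exponent cannot be lowered to $1$. To see this, regard the operators in Example~\ref{exam:rank_one} as operators on $\ell_1\oplus\ell_\infty$ that vanish on the second summand.

\section{The power problem for strictly cosingular operators}\label{sec:cosingular}

\noindent The adjoint of a strictly cosingular operator need not be strictly singular, so Theorem~\ref{res:square} cannot simply be dualised. We start by recording what can be said about such an adjoint. These facts are known.

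\begin{lemma}\label{res:cosingular_facts}
Let $T\colon X\to Y$ be a strictly cosingular operator between Banach spaces. Then:
\begin{enumerate}
\item $T^\ast$ fixes no reflexive subspace;
\item there is no weak$^\ast$-null sequence $(f_n)$ in $Y^\ast$ such that $(T^\ast f_n)$ is equivalent to the unit vector basis of $\ell_1$;
\item $T$ fixes no copy of $\ell_1$;
\item $T^\ast$ fixes no copy of $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T^\ast$ fixes a reflexive subspace $Z$, and let $Q\colon Y\to Z^\ast$ be the evaluation map. Then $Q^\ast$ is the inclusion of $Z$ into $Y^\ast$. Hence $(QT)^\ast$ is bounded below and $QT$ is surjective, which is impossible. This proves part~(1). Part~(2) follows in the same way from the operator $Q\colon Y\to c_0$ with $Qy\coloneqq(f_n(y))_n$.

For part~(3), suppose that $T$ fixes $X_0\cong\ell_1$, and take a surjective operator from $T(X_0)$ onto $\ell_2$. It is $2$-summing by Grothendieck's theorem, and therefore extends to an operator $Q\colon Y\to\ell_2$; see \cite[Chapters~1 and~4]{DJT}. Then $QT$ is surjective, which is again impossible.

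For part~(4), suppose that $U\colon c_0\to Y^\ast$ is such that $T^\ast U$ is bounded below. Let $V\colon Y\to\ell_1$ be the restriction of $U^\ast$ to $Y$. Since $(VT)^\ast$ extends $T^\ast U$, the operator $VT$ is not compact. By the Schur property, it is not weakly compact. Lemma~\ref{res:ell_one} shows that it fixes a copy of $\ell_1$. Then so does $T$, contradicting part~(3).
\end{proof}

The adjoint can still fix a copy of $\ell_1$. It takes a second strictly cosingular factor to exclude this, and we use two classical results for that purpose. First, an operator that fixes no copy of $\ell_1$ factors through a Banach space that contains no copy of $\ell_1$; see \cite{DFJP,Heinrich}. Second, when a Banach space contains no copy of $\ell_1$, then every subspace of its dual contains a normalised weak$^\ast$-null sequence; this is \cite[Theorem~1(a)]{HJ}.

\begin{proposition}\label{res:two_cosingular}
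Let $S\colon X\to Y$ and $T\colon Y\to Z$ be strictly cosingular operators between Banach spaces, and let $\varphi$ be an operator from $X^\ast$ into a Banach lattice $G$ with an order continuous norm. Then $\varphi S^\ast T^\ast$ is strictly singular.
\end{proposition}

\begin{proof}
Suppose that $\varphi S^\ast T^\ast$ fixes a subspace $Z_0$ of $Z^\ast$. Since $Z_0$ embeds into $G$, we may suppose that it is reflexive or isomorphic to $c_0$ or to $\ell_1$. As $T^\ast$ fixes $Z_0$, Lemma~\ref{res:cosingular_facts} leaves only $Z_0\cong\ell_1$.

By part~(3) of that lemma, we can write $T=BA$ with $A\colon Y\to H$ and $B\colon H\to Z$, where $H$ contains no copy of $\ell_1$. Then $H_0\coloneqq B^\ast(Z_0)$ is a copy of $\ell_1$ in $H^\ast$ that is fixed by $S^\ast A^\ast$. Take a normalised weak$^\ast$-null sequence $(g_n)$ in $H_0$. It has no norm convergent subsequence and hence, by the Schur property, no weakly Cauchy subsequence. We may thus suppose that it is equivalent to the unit vector basis of $\ell_1$. Then so is $(S^\ast A^\ast g_n)$, while $(A^\ast g_n)$ is weak$^\ast$-null in $Y^\ast$. This contradicts part~(2) of Lemma~\ref{res:cosingular_facts} for $S$.
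\end{proof}

\begin{theorem}\label{res:cube}
Let $0\leq R_i\leq T_i\colon E_i\to E_{i+1}$, for $i=1,2,3$, be operators between Banach lattices, where the $T_i$ are strictly cosingular. Then $(R_3R_2R_1)^\ast$ is strictly singular, so that $R_3R_2R_1$ is strictly cosingular.

In particular, when $0\leq R\leq T$ are operators on a Banach lattice and $T$ is strictly cosingular, then $R^3$ is strictly cosingular.
\end{theorem}

\begin{proof}
By Lemma~\ref{res:cosingular_facts}, $T_1^\ast$ fixes no copy of $c_0$. Lemma~\ref{res:factorisation}, applied to $0\leq R_1^\ast\leq T_1^\ast$, gives $R_1^\ast=\widetilde R\varphi$, where $\varphi\colon E_2^\ast\to G$ is positive and $G$ has an order continuous norm. We have
\[
0\leq\varphi R_2^\ast R_3^\ast\leq\varphi T_2^\ast T_3^\ast\colon E_4^\ast\to G.
\]
The larger operator is strictly singular by Proposition~\ref{res:two_cosingular}, so the smaller one is by Theorem~\ref{res:main}. It remains to note that $(R_3R_2R_1)^\ast=\widetilde R\varphi R_2^\ast R_3^\ast$.
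\end{proof}

The next construction shows that three factors are needed. It will be used again in Section~\ref{sec:inessential}. For a closed vector sublattice $X$ of $\ell_\infty$ that contains $c_0$, set
\begin{equation}\label{eq:double}
F(X)\coloneqq\{\,(x,y)\in X\oplus_\infty X: x-y\in c_0\,\}.
\end{equation}
Since $\bigl\lvert\abs{x}-\abs{y}\bigr\rvert\leq\abs{x-y}$, this is a closed vector sublattice of $X\oplus_\infty X$. We define $D\colon F(X)\to c_0$ by $D(x,y)\coloneqq x-y$.

\begin{example}\label{exam:square_fails}
There are \emph{operators $0\leq R\leq T$ on a Banach lattice such that $T$ is strictly cosingular, but $R^2$ is not}.

Let $(d_n)$ be dense in the order interval $[0,\one]$ of the space $c$ of convergent sequences. Define $0\leq R_1\leq T_1\colon\ell_1\to c$ by $R_1a\coloneqq\sum_na_nd_n$ and $T_1a\coloneqq(\sum_na_n)\one$. The closure of the image of the unit ball under $R_1$ contains the ball of radius $1/2$, so $R_1$ is surjective. The operator $T_1$ has rank one.

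For $x\in c$, write $x_\infty\coloneqq(\lim_nx_n)\one$. Define $0\leq R_2\leq T_2\colon c\to F(\ell_\infty)$ by
\[
R_2x\coloneqq(x,x_\infty)\quad\text{and}\quad T_2x\coloneqq(x+x_\infty,x+x_\infty).
\]
Then $T_2$ factors through the inclusion $J\colon c\to\ell_\infty$, which is strictly cosingular by an argument of Pe{\l}czy\'nski \cite{Pelczynski}. Indeed, suppose that $Q\colon\ell_\infty\to Z$ is such that $QJ$ is surjective. Then $Z$ is separable, so $Q$ is weakly compact. A weakly compact operator on $c$ is compact, so $Z$ is finite dimensional.

On the other hand, $DR_2R_1$ maps $\ell_1$ onto $c_0$. On $\ell_1\oplus c\oplus F(\ell_\infty)$, the operators $R(a,x,z)\coloneqq(0,R_1a,R_2x)$ and $T(a,x,z)\coloneqq(0,T_1a,T_2x)$ are therefore as required.
\end{example}

\begin{remark}
The operators $R_2$ and $T_2$ in Example~\ref{exam:square_fails} show that order continuity of the norm of $E^\ast$ does not suffice for $R\colon E\to F$ to inherit strict cosingularity from $T$. It does suffice when $T$ is also weakly compact. In that case, $T^\ast$ can only fix reflexive subspaces, so it is strictly singular by Lemma~\ref{res:cosingular_facts}, and Theorem~\ref{res:main} applies to the adjoints.
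\end{remark}

\section{The power problem for inessential operators}\label{sec:inessential}

\noindent In Example~\ref{exam:square_fails}, the operator $R_2$ preserves a complemented copy of $c_0$, whereas $T_2$ factors through an inclusion of vector sublattices of $\ell_\infty$. To repeat this step indefinitely, we need an infinite chain of such sublattices with inessential inclusions. We obtain it by adapting the transfinite method of Haydon \cite{Haydon} to a chain of algebras of sets. The cardinality of the continuum is denoted by $\cont$.

\begin{lemma}\label{res:algebras}
There are algebras $\alg_1\subseteq\alg_2\subseteq\dotsb$ of subsets of $\NN$, containing all finite sets, with the following property. Take an $i\geq1$, a disjoint sequence $(a_n)$ in $\alg_{i+1}$, and a map $m\colon\NN\to\NN$. Then there is an $M\subseteq\NN$ such that $\bigcup_{n\in M}a_n\in\alg_{i+1}$, and such that $M\neq m^{-1}(a)$ for all $a\in\alg_i$.
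\end{lemma}

\begin{proof}
Consider all triples $(i,(a_n),m)$, where $i\geq1$, $(a_n)$ is a disjoint sequence of subsets of $\NN$, and $m\colon\NN\to\NN$. List them in order type $\cont$, so that each occurs cofinally often. Fix a family $\mathcal M$ of $\cont$ infinite subsets of $\NN$ with pairwise finite intersections.

We construct algebras $\alg_j^\alpha$ for $j\geq1$ and $\alpha<\cont$. They increase with both indices and have cardinality at most $\abs{\alpha}+\aleph_0$. At each stage we record at most one triple $(j,m',M')$, and we maintain the following condition at stage $\alpha$:
\begin{equation}\label{eq:promise}
M'\neq m'^{-1}(a)\text{ for all }a\in\alg_j^\alpha\text{ and all }(j,m',M')\text{ recorded earlier.}
\end{equation}
We start with the finite and cofinite sets for every $j$. At limit stages we take unions, which preserves \eqref{eq:promise}.

Let $(i,(a_n),m)$ be the entry of the list at stage $\alpha$. If some $a_n$ is not in $\alg_{i+1}^\alpha$, we change nothing. Otherwise, set $b_M\coloneqq\bigcup_{n\in M}a_n$ for $M\in\mathcal M$. For any $b\subseteq\NN$, the algebra that is generated by $\alg_j^\alpha$ and $b$ consists of the sets
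\[
s(d,d',b)\coloneqq(d\cap b)\cup(d'\setminus b)\qquad(d,d'\in\alg_j^\alpha).
\]

Fix a recorded triple $(j,m',M')$ with $j>i$, and fix $d,d'\in\alg_j^\alpha$. We claim that at most one $M\in\mathcal M$ satisfies $m'^{-1}(s(d,d',b_M))=M'$. Suppose that distinct $M_1$ and $M_2$ do. The set $b\coloneqq b_{M_1}\cap b_{M_2}$ is a finite union of the $a_n$, so it belongs to $\alg_j^\alpha$. By considering the points inside and outside $b$ separately, we see that
\[
s(d,d',b_{M_1})\cap s(d,d',b_{M_2})\subseteq s(d,d',b)\subseteq s(d,d',b_{M_1})\cup s(d,d',b_{M_2}).
\]
Hence $m'^{-1}(s(d,d',b))=M'$, which contradicts \eqref{eq:promise}.

There are at most $\abs{\alpha}+\aleph_0<\cont$ choices of a recorded triple and of $d$ and $d'$. There are also fewer than $\cont$ sets $m^{-1}(a)$ with $a\in\alg_i^\alpha$. We can thus choose an $M\in\mathcal M$ that differs from all these preimages and satisfies none of the equations in the claim. Let $\alg_j^{\alpha+1}$ be generated by $\alg_j^\alpha$ and $b_M$ for $j>i$, let $\alg_j^{\alpha+1}\coloneqq\alg_j^\alpha$ for $j\leq i$, and record $(i,m,M)$. Then \eqref{eq:promise} holds at stage $\alpha+1$.

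Set $\alg_j\coloneqq\bigcup_{\alpha<\cont}\alg_j^\alpha$. Since $\cont$ has uncountable cofinality, every sequence in $\alg_{i+1}$ lies in $\alg_{i+1}^\alpha$ for all sufficiently large $\alpha$. Every triple as in the statement has therefore been dealt with at some stage, and the set $M$ that was chosen there is as required.
\end{proof}

Let $X_i$ be the closed linear span in $\ell_\infty$ of the characteristic functions $\chi_a$ with $a\in\alg_i$. It is a closed vector sublattice that contains $c_0$ and $\one$, so it is a $C(K)$-space.

\begin{proposition}\label{res:chain}
Let $i\geq1$. Every operator from $X_{i+1}$ into $X_i$ is weakly compact, and the inclusion $J_i\colon X_i\to X_{i+1}$ is inessential.
\end{proposition}

\begin{proof}
Suppose that $U\colon X_{i+1}\to X_i$ is not weakly compact. By \cite[Theorem~VI.1.1]{DU}, there are a disjoint sequence $(a_n)$ in $\alg_{i+1}$ and an $\varepsilon>0$ such that $\norm{U\chi_{a_n}}>3\varepsilon$ for all $n$. After passing to a subsequence and possibly replacing $U$ by $-U$, we have points $m(n)\in\NN$ with $(U\chi_{a_n})(m(n))>3\varepsilon$.

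Extend the functional $x\mapsto(Ux)(m(n))$ to $\ell_\infty$ with the same norm, and regard the extension as a finitely additive measure $\mu_n$ on all subsets of $\NN$. The $\mu_n$ are uniformly bounded. By Rosenthal's lemma for finitely additive measures on a $\sigma$-algebra (see \cite[Lemma~I.4.1]{DU}), we can pass to a further subsequence such that
\[
\abs{\mu_n}\Bigl(\bigcup_{k\neq n}a_k\Bigr)<\varepsilon\qquad(n\geq1).
\]

Take $M$ as in Lemma~\ref{res:algebras} for this subsequence, and set $b\coloneqq\bigcup_{n\in M}a_n\in\alg_{i+1}$. Then $(U\chi_b)(m(n))=\mu_n(b)$ is larger than $2\varepsilon$ when $n\in M$, and smaller than $\varepsilon$ when $n\notin M$. Choose an $\alg_i$-simple function $h$ with $\norm{h-U\chi_b}<\varepsilon/2$. The set $a\coloneqq\{h>3\varepsilon/2\}$ is in $\alg_i$, and $M=m^{-1}(a)$. This contradicts the choice of $M$.

Thus, for every $U\colon X_{i+1}\to X_i$, the operator $UJ_i$ on $X_i$ is weakly compact. Its square is compact by the Dunford--Pettis property of $X_i$, so $I-UJ_i$ is Fredholm.
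\end{proof}

\begin{theorem}\label{res:inessential}
There are an AM-space $E$ and operators $0\leq R\leq T$ on $E$ such that $T$ is inessential, while the identity operator on $c_0$ factors through $R^k$ for every $k\geq1$. In particular, no power of $R$ is inessential.
\end{theorem}

\begin{proof}
Set $F_i\coloneqq F(X_i)$, as in \eqref{eq:double}. Define $0\leq R_i\leq T_i\colon F_i\to F_{i+1}$ by
\[
R_i(x,y)\coloneqq(x,y)\quad\text{and}\quad T_i(x,y)\coloneqq(x+y,x+y).
\]
Then $\norm{T_i}\leq2$. The operator $T_i$ factors through $J_i$, so it is inessential by Proposition~\ref{res:chain}.

Let $E$ be the $c_0$-sum of the $F_i$, and set
\begin{align*}
R(z_1,z_2,\dotsc)&\coloneqq(0,2^{-1}R_1z_1,2^{-2}R_2z_2,\dotsc),\\
T(z_1,z_2,\dotsc)&\coloneqq(0,2^{-1}T_1z_1,2^{-2}T_2z_2,\dotsc).
\end{align*}
Then $0\leq R\leq T$. The operator $T$ is a norm convergent sum of inessential operators, so it is inessential.

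Define $A\colon c_0\to E$ by $Ax\coloneqq((x,0),0,0,\dotsc)$, and define $B_k\colon E\to c_0$ by $B_k(z_1,z_2,\dotsc)\coloneqq Dz_{k+1}$. Then $B_kR^kA=2^{-k(k+1)/2}I$. Since the identity operator on $c_0$ is not inessential, neither is $R^k$.
\end{proof}

\begin{remark}
The space $E$ in Theorem~\ref{res:inessential} is not Dedekind complete. We do not know whether some power of $R$ must be inessential when $T$ is inessential and the Banach lattice is Dedekind complete.
\end{remark}

\end{document}
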